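\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ds}{(-\Delta)^s}

\begin{document}

\title[Second radial eigenfunctions for subharmonic kernels]{Second radial eigenfunctions of nonlocal Schr\"odinger operators with subharmonic kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fall and Weth proved that the second radial Dirichlet eigenvalue of $\Ds+V$ in a ball is simple if $V$ is radially nondecreasing, and that its eigenfunction changes sign once and decreases in its inner nodal domain. We prove this, in balls and in $\R^N$, for every radial nonintegrable L\'evy kernel which is subharmonic away from the origin. No harmonic extension is used. The assumption on the potential is weakened as well, even for $\Ds$: only the sum of $V$ and the killing rate of the ball has to be monotone, and only up to a level just above the eigenvalue. Subharmonicity is necessary and sufficient for the corresponding statement on all radial sets. Counterexamples show that the result extends neither to all decreasing kernels, nor to all radial potentials, nor, in this class of kernels, to the third eigenfunction.
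\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$, let $B_R\subset\R^N$ be the open ball of radius $R\in(0,\infty]$ centered at the origin, and put $B:=B_1$. We study the second radial eigenfunction of the problem
\begin{equation}\label{eq:Dir}
Lw+Vw=\s w\quad\text{in }B_R,\qquad w\equiv0\quad\text{in }\R^N\setminus B_R,
\end{equation}
where $V$ is a radial potential and
\[
Lw(x)=\mathrm{p.v.}\int_{\R^N}\bigl(w(x)-w(y)\bigr)J(x-y)\,dy .
\]
Throughout the paper, $J:\R^N\setminus\{0\}\to[0,\infty)$ is radial and continuous, with
\begin{equation}\label{eq:J}
\lim_{x\to0}J(x)=\infty,\qquad \int_{\R^N}J\,dx=\infty,\qquad \int_{\R^N}\min(1,|x|^2)\,J\,dx<\infty .
\end{equation}
The kernel $J(x)=c_{N,s}|x|^{-N-2s}$, $s\in(0,1)$, gives the fractional Laplacian $\Ds$.

It is useful to regard \eqref{eq:Dir} as a special case of a regional problem. Let $\Om$ be either $B_R$ or a finite union of bounded open annuli centered at the origin. Let $L_\Om$ be defined like $L$, with the integral taken over $\Om$ only, and consider
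\begin{equation}\label{eq:reg}
L_\Om w+Uw=\s w\qquad\text{in }\Om
\end{equation}
with a radial function $U\in L^\infty_{loc}(\Om\setminus\{0\})$. Problem \eqref{eq:Dir} corresponds to $\Om=B_R$ and
\[
U=V+\kappa,\qquad\text{where}\quad \kappa(x):=\int_{\R^N\setminus B_R}J(x-y)\,dy
\]
is the killing rate. We understand \eqref{eq:reg} in the sense of the bilinear form $Q(u,v):=\cE(u,v)+\int_\Om Uuv\,dx$, where
\[
\cE(u,v):=\frac12\iint_{\Om\times\Om}\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr)J(x-y)\,dx\,dy .
\]
We write $\cE(u)=\cE(u,u)$, $Q(u)=Q(u,u)$ and $u^\pm=\max(\pm u,0)$. The form domain $\cH$ consists of all radial functions on $\Om$ with
\[
\|u\|_\cH^2:=\cE(u)+\int_\Om(1+U^+)u^2\,dx<\infty .
\]
We always assume that there are numbers $\e_t\to0$ as $t\to\infty$ such that
\begin{equation}\label{eq:U0}
\int_\Om (U+t)^-u^2\,dx\le\e_t\|u\|_\cH^2\qquad\text{for all }u\in\cH .
\end{equation}
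This is automatic if $U$ is bounded below. The form $Q$ is then closed and semibounded, and we set
\[
\s_k:=\inf_{\substack{\mathcal S\subset\cH\\ \dim\mathcal S=k}}\ \sup_{u\in\mathcal S\setminus\{0\}}\frac{Q(u)}{\|u\|_{L^2(\Om)}^2},\qquad k\ge1 .
\]
By $w_1$ we denote the positive first eigenfunction.

For the fractional Laplacian and a radially nondecreasing H\"older continuous potential, Frank, Lenzmann and Silvestre \cite{FLS} showed that the radial eigenvalues in $\R^N$ are simple and that the second radial eigenfunction changes sign once; see \cite{FL} for $N=1$. Our starting point is the theorem of Fall and Weth \cite[Theorem 1.1]{FW} on the ball. It states that if $V\in L^p(B)\cap C^\beta_{loc}(B)$, $p>\max(\frac N{2s},1)$, $\beta>0$, is radially nondecreasing, then $\s_2$ is simple. Its eigenfunction is positive and decreasing in a smaller ball and negative in the remaining annulus, and it has the Hopf boundary property if $V$ is bounded. Very recently, the same authors \cite{FW2} obtained the simplicity of all radial eigenvalues in balls and annuli for sufficiently regular nondecreasing $V$, and the single sign change in annuli for $V\equiv0$.

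These proofs rest on the Caffarelli--Silvestre extension. Related oscillation results have been given for some other operators which possess an extension, namely for $-\Delta+\Ds$ in \cite{Gou,SZZ} and for the pseudo-relativistic operator in \cite{Lv}. The natural scope of the extension technique is the class of complete Bernstein functions of $-\Delta$, see \cite{KM}, and \cite{KW} for recent spectral applications.

We show that a much weaker property of the kernel is responsible for the shape of the second eigenfunction. We call $J$ \emph{subharmonic} if it is subharmonic in $\R^N\setminus\{0\}$, that is, if $r^{N-1}J'(r)$ is nondecreasing. For $N=1$ this means that $J$ is convex on $(0,\infty)$. Our assumption on the potential is that
\begin{equation}\label{eq:U1}
\begin{gathered}
\text{for some $\tau>\s_2$, the function $\min(U,\tau)$ is radially nondecreasing}\\
\text{and the set $\{U<\tau\}$ is bounded.}
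\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Om=B_R$ with $0<R\le\infty$, let $J$ be subharmonic, and assume \eqref{eq:U1}. Then $\s_2$ is a simple radial eigenvalue. Moreover, there are an associated eigenfunction $w_2$ and $r_0\in(0,R)$ with the following properties.
\begin{enumerate}[(i)]
\item In $B_{r_0}$, the function $w_2$ is positive and strictly decreasing in $|x|$.
\item The essential supremum of $w_2$ over each compact subset of $B_R\setminus\overline{B_{r_0}}$ is negative.
\item If $R<\infty$, $R-|x|\in\cH$ and $w_1$ is bounded, then $w_2\le-c\,w_1$ near $\partial B_R$ for some $c>0$.
\end{enumerate}
\end{theorem}

Since $\kappa$ is radially nondecreasing, the theorem applies to \eqref{eq:Dir} whenever $V$ is radially nondecreasing and, if $R=\infty$, $\s_2<\sup V$. For the fractional Laplacian in the ball it takes the following form, which contains \cite[Theorem 1.1]{FW}.

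\begin{corollary}\label{cor:frac}
Let $L=\Ds$ and $R=1$. Let $V\in L^p(B)\cap L^\infty_{loc}(B\setminus\{0\})$ be radial, where $p>\max(\frac N{2s},1)$, and suppose that $\min(V+\kappa,\tau)$ is radially nondecreasing for some $\tau>\s_2$. Then all conclusions of Theorem~\ref{thm:main} hold for \eqref{eq:Dir}, including the bound in (iii). If $V$ is bounded near $\partial B$, then
\[
\limsup_{|x|\nearrow1}\frac{w_2(x)}{(1-|x|)^s}<0 .
\]
\end{corollary}

Here $V$ need not be continuous, and no monotonicity is required where $V+\kappa\ge\tau$. The potential may also decrease everywhere. Indeed, $\Delta\kappa\ge\Delta\kappa(0)$ gives $\kappa'(r)\ge\gamma r$ with $\gamma=(N+2s)c_{N,s}|B|$, so every $V\in C^1([0,1])$ with $V'(r)\ge-\gamma r$ is admissible. Theorem~\ref{thm:main} also covers the Hardy type potentials $V=-\theta\kappa$, $0\le\theta\le1$. The endpoint $\theta=1$ is the Neumann problem for the regional fractional Laplacian.

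Subharmonic kernels form a convex cone, which contains the following examples.
\begin{itemize}
\item The kernel of $\psi(-\Delta)$, for every unbounded complete Bernstein function $\psi$ without linear part. Such a kernel is a superposition of Green functions of the operators $-\Delta+t$, $t>0$.
\item All kernels $|x|^{-N}g(|x|)$ satisfying \eqref{eq:J} with $g$ convex and nonincreasing. Among them are the tempered kernels $e^{-|x|}|x|^{-N-2s}$ and the compactly supported kernels $(1-|x|)^+|x|^{-N-2s}$, for $0\le s<1$.
\item The kernel which equals $|x|^{-N}$ for $|x|\le2R$, continues with constant $r^{N-1}J'(r)$ until it vanishes, and is zero afterwards. In $B_R$ it yields the logarithmic Laplacian of \cite{CW}, up to a factor and an additive constant.
\end{itemize}

If one asks for the same shape on all radial sets, then subharmonicity is exactly the right condition.

\begin{theorem}\label{thm:iff}
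For a positive kernel $J$, the following are equivalent.
\begin{enumerate}[(a)]
\item $J$ is subharmonic.
\item For every $\Om$ as above and every $U$ satisfying \eqref{eq:U1}, problem \eqref{eq:reg} has an eigenfunction $w$ for $\s_2$ such that $w^+$ is radially nonincreasing. In particular, $w$ changes sign exactly once.
\item Assertion (b) holds whenever $U\equiv0$ and $\Om$ is a union of three annuli.
\end{enumerate}
\end{theorem}

For the Dirichlet problem in a ball, one might still hope for the Sturm count with every decreasing kernel, with every radial potential, or for every index $k$. All three statements are false.

\begin{theorem}\label{thm:counter}
Let $s\in(0,1)$ and consider \eqref{eq:Dir} with $R=1$.
\begin{enumerate}[(i)]
\item For every $N$ there is a smooth, strictly decreasing kernel comparable to $|x|^{-N-2s}$ such that, for $V\equiv0$, every second radial eigenfunction changes sign at least twice.
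\item For every $N$ there is a radial $V\in L^\infty(B)$ such that every second radial eigenfunction of $\Ds+V$ changes sign at least twice.
\item For $N=1$ there is a subharmonic kernel comparable to $|x|^{-1-2s}$ such that, for $V\equiv0$, every third radial eigenfunction changes sign at least three times.
\end{enumerate}
\end{theorem}

Sign changes are counted in the radial variable. Part (ii) is a radial counterpart of the examples with three wells of Andrews and Chen \cite{AC} and of Accornero and Enciso \cite{AE}. We do not claim that subharmonicity is necessary when only Dirichlet problems in balls with nondecreasing $V$ are considered. In particular, we leave this question open for general Bernstein functions of $-\Delta$.

Let us describe the method. Subharmonicity means that the spherical mean $K(r,\rho)$ of $J$ decreases away from the diagonal. For the fractional kernel, monotonicity in the smaller variable already appears in the rearrangement step of \cite{FW}. Matrices which decrease away from the diagonal are called Robinson matrices, and Atkins, Boman and Hendrickson \cite{ABH} proved that their Laplacians have a monotone second eigenvector; see \cite{NS} for bounded kernels. A potential destroys this monotonicity, but we show that monotonicity of the positive part survives. As in \cite{FLS,FW}, we argue by continuation, although we do so in finite dimensions. The new ingredient replaces the nodal domain count for the extension. To exclude a second zero at a radius $b$, we integrate the equation over the annulus $\{a<|x|<b\}$ on which $w$ has mean zero, and compare the result with the equation at $|x|=b$.

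Section~\ref{sec:prelim} contains the properties of $K$ and a convergence lemma for eigenfunctions. In Section~\ref{sec:discrete} we treat matrices and deduce that some second eigenfunction has a monotone positive part. Theorem~\ref{thm:main} and Corollary~\ref{cor:frac} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:iff} and~\ref{thm:counter} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

We regard radial functions as functions on $I:=\{|x|:x\in\Om\}\setminus\{0\}$, equipped with the measure $dm=N|B|r^{N-1}dr$. The norm of $L^2=L^2(I,m)$ is denoted by $\|\cdot\|$, and quadratic forms are set equal to $+\infty$ outside their domains. With $J(0):=\infty$ and the normalized surface measure $d\omega$, we define
\[
K(r,\rho):=\int_{S^{N-1}}J(re_1-\rho\omega)\,d\omega,\qquad r,\rho\ge0 .
\]
Then $\cE=\cE_K$, where for a symmetric kernel $G$ we write
\[
\cE_G(u,v):=\frac12\iint_{I\times I}G(r,\rho)\bigl(u(r)-u(\rho)\bigr)\bigl(v(r)-v(\rho)\bigr)\,dm(r)\,dm(\rho).
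\]
We say that $w\in L^2$ changes sign at least $k$ times if it has alternating strict signs on $k+1$ sets of positive measure, each lying to the left of the next. This is an open condition in $L^2$. The (nonconvex) cone
\[
\cC:=\{w\in L^2:\ w^+\text{ is nonincreasing on }I\}
\]
is closed in $L^2$.

\begin{lemma}\label{lem:K}
\begin{enumerate}[(i)]
\item $K$ is symmetric, and it is finite and continuous off the diagonal. For $t>0$ we have $K(r,\rho)\to\infty$ as $(r,\rho)\to(t,t)$.
\item $J$ is subharmonic if and only if $K(\cdot,\rho)$ is nondecreasing on $(0,\rho)$ for every $\rho>0$. In this case
\begin{equation}\label{eq:R}
K(r_1,r_3)\le\min\{K(r_1,r_2),K(r_2,r_3)\}\qquad\text{for }0<r_1<r_2<r_3 .
\end{equation}
\item If $J$ is subharmonic, then every $t>0$ lies in an open interval $D$ such that $\partial_rK(r,\rho)\ge1$ and $\partial_\rho K(r,\rho)\le-1$ for $r,\rho\in D$ with $r<\rho$. Here the derivatives are one-sided.
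\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only the last claim needs proof. By Fatou's lemma it suffices to check that $K(t,t)=\infty$. For $N=1$ this holds because $J(0)=\infty$. For $N\ge2$ we have $K(t,t)\ge c_t\int_0^tJ(z)z^{N-2}dz=\infty$ by \eqref{eq:J}.

(ii) Let $J$ be subharmonic. Then $x\mapsto K(|x|,\rho)=\int J(x-\rho\omega)\,d\omega$ is radial and subharmonic off the sphere $|x|=\rho$. Inside the sphere it is radially nondecreasing by the maximum principle. Outside, $r^{N-1}\partial_rK(r,\rho)$ is nondecreasing in $r$. It cannot become positive, since $K(\cdot,\rho)$ is nonnegative and $m$-integrable at infinity. This proves \eqref{eq:R}. Conversely, the monotonicity of $K(\cdot,\rho)$ gives $J(\rho)=K(0,\rho)\le K(r,\rho)$ for $r<\rho$, which is the sub-mean value property of $J$ at $\rho e_1$.

(iii) Let $r<\rho$ be close to $t$. As $r^{N-1}\partial_rK$ is nonnegative and nondecreasing on $(0,\rho)$, we have $K(r,\rho)-K(t/2,\rho)\le C_t\,\partial_rK(r,\rho)$. Similarly, $K(r,\rho)-K(r,2t)\le-C_t\,\partial_\rho K(r,\rho)$. Now use (i).
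\end{proof}

All limits of eigenfunctions will be taken with the help of the next lemma.

\begin{lemma}\label{lem:conv}
Let $Q$ be a closed semibounded form in a Hilbert space, not necessarily densely defined, with min-max values $\s_1\le\dots\le\s_k<\tau$. Let $Q_n$ be forms such that
\begin{equation}\label{eq:lsc}
Q(u)-\tau\|u\|^2\le\liminf_{n\to\infty}\bigl(Q_n(u_n)-\tau\|u_n\|^2\bigr)\qquad\text{whenever }u_n\rightharpoonup u .
\end{equation}
Let $v^1_n,\dots,v_n^k$ be orthonormal with $\limsup_nQ_n(v^i_n)\le\s_i$. Then, along a subsequence, each $v_n^i$ converges strongly to an eigenfunction $v^i$ of $Q$ with eigenvalue $\s_i$.
\end{lemma}

\begin{proof}
We may assume that $v_n^i\rightharpoonup v^i$ for all $i$. Suppose that the claim holds for the indices below $i$. Then $v^i$ is orthogonal to $v^1,\dots,v^{i-1}$, and hence
\[
(\s_i-\tau)\|v^i\|^2\le Q(v^i)-\tau\|v^i\|^2\le\s_i-\tau<0 .
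\]
Thus $\|v^i\|=1$, the convergence is strong, and $v^i$ minimizes the Rayleigh quotient on the orthogonal complement of $v^1,\dots,v^{i-1}$.
\end{proof}

For $\ell\in\mathbb N$ we put
\[
K_\ell:=\min(K,\ell)\,1_{[0,\ell)\times[0,\ell)},\qquad d_\ell(r):=\int_IK_\ell(r,\rho)\,dm(\rho).
\]
The function $d_\ell$ is continuous on $[0,\ell)$. For $r\in\overline I$, the values $d_\ell(r)$ increase to $\int_\Om J(re_1-y)\,dy$, which is infinite because $\Om$ contains a finite cone with vertex $re_1$. By Dini's theorem,
\begin{equation}\label{eq:d}
d_\ell\to\infty\qquad\text{uniformly on bounded subsets of }I .
\end{equation}

\begin{lemma}\label{lem:lsc}
Let $\{U<\tau\}$ be bounded.
\begin{enumerate}[(i)]
\item If $U$ is bounded below, then the bounded forms $Q_\ell(u):=\cE_{K_\ell}(u)+\int_I\min(U,\ell)u^2dm$ on $L^2$ increase to $Q$ and satisfy \eqref{eq:lsc}.
\item The functional $Q-\tau\|\cdot\|^2$ is sequentially weakly lower semicontinuous on $L^2$, and the spectrum of $Q$ below $\tau$ is discrete.
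\end{enumerate}
\end{lemma}

\begin{proof}
(i) By monotone convergence, $Q_\ell\nearrow Q$ pointwise. We have
\[
Q_\ell(u)-\tau\|u\|^2=\int_I\bigl(d_\ell+\min(U,\ell)-\tau\bigr)u^2dm-\iint K_\ell(r,\rho)u(r)u(\rho)\,dm\,dm .
\]
The last term is given by a Hilbert--Schmidt operator, and for large $\ell$ the weight in the first term is nonnegative by \eqref{eq:d}. So these functionals are sequentially weakly lower semicontinuous for large $\ell$. Since $Q_n\ge Q_\ell$ for $n\ge\ell$, we obtain \eqref{eq:lsc}.

(ii) If $U$ is bounded below, semicontinuity follows from (i) and $Q\ge Q_\ell$. In general, let $Q^t$ be the form with potential $\max(U,-t)$, $t>0$. By \eqref{eq:U0},
\begin{equation}\label{eq:Qt}
Q\le Q^t\le Q+\e_t\|\cdot\|_\cH^2 ,
\end{equation}
and $L^2$-bounded sequences on which $Q$ is bounded are bounded in $\cH$. Hence semicontinuity passes from $Q^t$ to $Q$ as $t\to\infty$. It excludes infinite orthonormal sequences with $\sup_nQ(u_n)<\tau$, which gives the last claim.
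\end{proof}

We shall use the following standard facts. The space $\cH$ is stable under truncation and under multiplication by bounded Lipschitz functions. If $\Om=B_R$ or $J>0$, then $\cE$ is irreducible by Lemma~\ref{lem:K}(i). In these cases, under \eqref{eq:U1}, the Perron--Frobenius theorem shows that $\s_1$ is simple and $w_1>0$ a.e., so that all eigenfunctions for $\s_2$ change sign.

\section{A continuation argument in finite dimensions}\label{sec:discrete}

Let $n\ge2$, $m_1,\dots,m_n>0$ and $U_1,\dots,U_n\in\R$. Let $K_{ij}=K_{ji}\ge0$ satisfy
\begin{equation}\label{eq:Rd}
K_{ik}\le\min\{K_{ij},K_{jk}\}\qquad\text{for }i<j<k .
\end{equation}
The diagonal entries play no role. We call $(K_{ij})$ \emph{strict} if its off-diagonal entries are positive and the inequalities \eqref{eq:Rd} are strict. The operator
\[
(Hw)_i:=\sum_lK_{il}(w_i-w_l)m_l+U_iw_i
\]
on $\R^n$ is symmetric for the scalar product with weights $m_i$. In this section, subscripts of vectors denote coordinates, and $\cC_n:=\{w\in\R^n:w_1^+\ge\dots\ge w_n^+\}$.

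\begin{lemma}\label{lem:interior}
Let $(K_{ij})$ be strict, let $w\in\cC_n$ be a sign changing solution of $Hw=\s w$, and suppose that $(\s-U_i)^+$ is nonincreasing in $i$. Then $w$ is an interior point of $\cC_n$.
\end{lemma}

\begin{proof}
Put $q_i:=\s-U_i$, so that
\begin{equation}\label{eq:disc}
\sum_lK_{il}(w_i-w_l)m_l=q_iw_i\qquad\text{for all }i .
\end{equation}
Let $j<n$ be the last index with $w_j>0$. It suffices to prove that $w_1>\dots>w_j$ and that $w_k<0$ for $k\ge j+2$.

Summing \eqref{eq:disc} over $i>j$ with weights $m_i$ gives
\[
\sum_{i>j}q_iw_im_i=\sum_{l\le j<i}K_{il}(w_i-w_l)m_im_l<0 .
\]
Hence $q_i>0$ for some $i>j$. The assumption then yields
\begin{equation}\label{eq:qd}
q_1\ge\dots\ge q_{j+1}>0\qquad\text{and}\qquad(q_i-q_{j+1})w_i\ge0\quad\text{for all }i .
\end{equation}

\medskip\noindent\textbf{Claim 1:} $w_i>w_{i+1}$ for $i<j$.

If $w_i=w_{i+1}$, then subtracting the corresponding equations gives
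\[
0\le(q_i-q_{i+1})w_i=\sum_{l\ne i,i+1}(K_{il}-K_{i+1,l})(w_i-w_l)m_l .
\]
By \eqref{eq:Rd} every term on the right is nonpositive, and the term with $l=j+1$ is negative. This is a contradiction.

\medskip\noindent\textbf{Claim 2:} $w_k<0$ for $k\ge j+2$.

Suppose that $w_k=0$. Then \eqref{eq:disc} gives
\begin{equation}\label{eq:atk}
\sum_lK_{kl}w_lm_l=0 .
\end{equation}
Put $S_a:=\sum_{a\le l<k}w_lm_l$. By \eqref{eq:atk} and strictness,
\[
0\le\sum_{l<k}K_{kl}w_lm_l<K_{k,j+1}S_1 .
\]
Thus $S_1>0\ge S_{j+1}$, and there is $a\le j$ with $S_a>0\ge S_{a+1}$. Define $\phi_a:=-S_{a+1}/(w_am_a)\in[0,1)$, $\phi_i:=1$ for $a<i<k$, and $\phi_i:=0$ otherwise. Then $\sum_i\phi_iw_im_i=0$ and $\mu:=\sum_i\phi_im_i>0$. Moreover,
\begin{equation}\label{eq:cheb}
\sum_i\phi_ic_iw_im_i=\sum_i\phi_i(c_i-c_{j+1})w_im_i\le0\qquad\text{if }c_1\le\dots\le c_{k-1}.
\end{equation}
From \eqref{eq:qd}, \eqref{eq:disc} and the antisymmetry of $K_{il}(w_i-w_l)$ we get
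\begin{equation}\label{eq:Zd}
0\le\sum_i\phi_iq_iw_im_i=\sum_l(1-\phi_l)Z_lm_l,\qquad Z_l:=\sum_i\phi_iK_{il}(w_i-w_l)m_i .
\end{equation}
Let $l\le a$. If $\phi_i>0$ and $i\ne l$, then $l<i<k$, so that $w_i\le w_l$ and $K_{il}>K_{kl}$. For $i=j+1$ we have $w_i<w_l$. Therefore
\[
Z_l<K_{kl}\sum_i\phi_i(w_i-w_l)m_i=-\mu K_{kl}w_l .
\]
Let $l\ge k$. By \eqref{eq:cheb} with $c_i=K_{il}$, and since $w_l\le0=w_k$,
\[
Z_l\le-w_l\sum_i\phi_iK_{il}m_i\le-\mu K_{kl}w_l .
\]
Inserting these bounds into \eqref{eq:Zd} and using \eqref{eq:atk} and \eqref{eq:cheb}, we arrive at the contradiction
\[
0<-\mu\sum_l(1-\phi_l)K_{kl}w_lm_l=\mu\sum_l\phi_lK_{kl}w_lm_l\le0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:matrix}
Suppose that $\min(U_i,\tau)$ is nondecreasing in $i$ for some $\tau$ larger than the second eigenvalue of $H$. Then there are orthonormal eigenvectors $v^1,v^2$ for the first two eigenvalues of $H$ with $v^2\in\cC_n$.
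\end{proposition}

\begin{proof}
Replacing $K_{ij}$ by $K_{ij}+\e(n-|i-j|)$ and letting $\e\searrow0$, we may assume that $(K_{ij})$ is strict. We deform the data in two stages. First we replace $U_i$ by $\min(U_i,t)$ and lower $t$ from $\max_iU_i$ to $\min_iU_i$. The second eigenvalue stays below $\tau$, and the potential becomes constant. Then we move $(m_i)$ and $(K_{ij})$ linearly to
\[
m_i=1,\qquad K_{ij}=\delta_{|i-j|,1}+\e(n-|i-j|)
\]
with a small $\e>0$. Along the whole path, second eigenvectors change sign by the Perron--Frobenius theorem, and Lemma~\ref{lem:interior} applies to those in $\cC_n$.

Let $\mathcal T$ be the set of parameters for which some second eigenvector lies in $\cC_n$. This set is closed. It contains the endpoint of the path if $\e$ is small. Indeed, for $\e=0$ the final operator is the Laplacian of a path graph plus a constant, whose second eigenvalue is simple with the strictly decreasing eigenvector $\cos(\pi(i-\frac12)/n)$.

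For a parameter in $\mathcal T$, let $\Sigma$ be the unit sphere of the second eigenspace. By Lemma~\ref{lem:interior}, the nonempty set $\Sigma\cap\cC_n$ is open and closed in $\Sigma$. It is not all of $\Sigma$, because its elements have a positive first coordinate. So $\Sigma$ is disconnected, which means that the eigenvalue is simple. The eigenvector then depends continuously on the parameter nearby, and Lemma~\ref{lem:interior} shows that $\mathcal T$ is open. Hence $\mathcal T$ is the whole path.
\end{proof}

\begin{proposition}\label{prop:exist}
If $J$ is subharmonic and \eqref{eq:U1} holds, then \eqref{eq:reg} has an eigenfunction for $\s_2$ which belongs to $\cC$.
\end{proposition}

\begin{proof}
Suppose first that $U$ is bounded below, and let $\ell>\tau$ be so large that $\{U<\tau\}\subset(0,\ell)$. Let $i\in\{1,2\}$, let $u\ne0$ lie in the span of the first $i$ eigenfunctions, and put $\tilde u:=u1_{(0,\ell)}$. Then
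\[
Q_\ell(\tilde u)-\tau\|\tilde u\|^2\le Q(u)-\tau\|u\|^2\le(\s_i-\tau)\|u\|^2<0 .
\]
Hence $\tilde u\ne0$ and $Q_\ell(\tilde u)\le\s_i\|\tilde u\|^2$.

We partition $I\cap(0,\ell)$ into finitely many intervals $I_1,\dots,I_n$, ordered from left to right, such that the initial segment $\{U<\tau\}$ is a union of some of them. Let $X_\ell$ be the span of their indicator functions. Since $Q_\ell$ is continuous on $L^2$, the partition can be chosen so fine that the $i$-th eigenvalue of $Q_\ell|_{X_\ell}$ is at most $\s_i+1/\ell$ for $i=1,2$.

The restriction $Q_\ell|_{X_\ell}$ is the form of an operator $H$ as above. Here $m_i=m(I_i)$, $K_{ij}$ is the mean of $K_\ell$ over $I_i\times I_j$, and $U_i$ is the mean of $\min(U,\ell)$ over $I_i$. Property \eqref{eq:Rd} follows from \eqref{eq:R}, and $\min(U_i,\tau)$ is nondecreasing. So for large $\ell$, Proposition~\ref{prop:matrix} gives orthonormal first and second eigenfunctions of $Q_\ell|_{X_\ell}$, the second of which lies in $\cC$. Since $\cC$ is closed, Lemmas~\ref{lem:conv} and~\ref{lem:lsc}(i) give the claim.

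For general $U$ we use the forms $Q^t$ from \eqref{eq:Qt}. Their min-max values tend to those of $Q$, so \eqref{eq:U1} holds for $\max(U,-t)$ if $t$ is large. We apply the first part to $Q^t$ and let $t\to\infty$, using Lemmas~\ref{lem:conv} and~\ref{lem:lsc}(ii).
\end{proof}

\begin{remark}\label{rem:abstract}
In the proofs of Lemma~\ref{lem:lsc} and Proposition~\ref{prop:exist} we only used that $K$ is a nonnegative symmetric kernel satisfying \eqref{eq:R} and \eqref{eq:d}. It need not be a spherical mean.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section the assumptions of Theorem~\ref{thm:main} are in force, so $I=(0,R)$. We put $q:=\s_2-U$. By \eqref{eq:U1}, $q^+$ is nonincreasing and $U<\tau$ near the origin. In particular, $\cH$ contains all radial Lipschitz functions with compact support in $B_R$.

Let $w\in\cC$ be any eigenfunction for $\s_2$, so that
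\begin{equation}\label{eq:weak}
\cE(w,\phi)=\int_Iqw\phi\,dm\qquad\text{for all }\phi\in\cH .
\end{equation}
We choose representatives for which $w^+$ and $q^+$ are nonincreasing everywhere. Since $w$ changes sign, there is $r_0\in(0,R)$ with $w>0$ on $(0,r_0)$ and $w\le0$ on $(r_0,R)$.

\begin{lemma}\label{lem:inner}
We have $q_0:=q(r_0)>0$, $q\ge q_0$ on $(0,r_0)$ and $q\le q_0$ on $(r_0,R)$. Moreover, $w$ is strictly decreasing on $(0,r_0)$.
\end{lemma}

\begin{proof}
Taking $\phi=w^-$ in \eqref{eq:weak}, we find
\begin{equation}\label{eq:minus}
\int_Iq(w^-)^2dm=\cE(w^-)+\iint K(r,\rho)w^+(r)w^-(\rho)\,dm\,dm>0 .
\end{equation}
So $q$ is positive at some point beyond $r_0$, which gives the first assertion.

Suppose that $(a,b)\subset(0,r_0)$ is a maximal open interval on which $w$ equals a constant $c>0$. Then \eqref{eq:weak} gives, for a.e.\ $r\in(a,b)$,
\[
c\,q(r)=\int_0^aK(r,\rho)(c-w(\rho))\,dm(\rho)+\int_b^RK(r,\rho)(c-w(\rho))\,dm(\rho).
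\]
The left side is nonincreasing in $r$. Since $w\ge c$ on $(0,a)$ and $w<c$ on $(b,R)$, both integrals are nondecreasing by \eqref{eq:R}. The second one is not constant, because $K$ blows up at $(b,b)$. This is a contradiction.
\end{proof}

We now put
\[
M(r):=\int_0^rw\,dm,\qquad T(b):=\int_IK(b,\rho)w(\rho)\,dm(\rho)\in[-\infty,\infty),
\]
where $b\in(r_0,R]$ is finite. The function $M$ is increasing on $[0,r_0]$ and nonincreasing afterwards. Our aim is to show that $T<0$. The next lemma is the continuous version of Claim~2 above.

\begin{lemma}\label{lem:key}
Let $b\in(r_0,R]$ be finite with $(b-|x|)^+\in\cH$, and suppose that $T(b)\ge0$. Then $M(b)\le0$, and $w=0$ a.e.\ in a left neighborhood of $b$.
\end{lemma}

\begin{proof}
Since $T(b)\ge0$, the function $K(b,\cdot)w$ is integrable. If $M(b)\le0$, then
\[
0\le T(b)\le\int_0^b\bigl(K(b,\rho)-K(b,r_0)\bigr)w(\rho)\,dm(\rho).
\]
By \eqref{eq:R} the integrand is nonpositive, so it vanishes a.e. As $K(b,\rho)\to\infty$ for $\rho\nearrow b$, we get $w=0$ in a left neighborhood of $b$.

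It remains to exclude $M(b)>0$. In that case there is $a\in(0,r_0]$ with $M(a)=M(b)$, so $w$ has mean zero on $A:=(a,b)$. As in \eqref{eq:cheb},
\begin{equation}\label{eq:cheb2}
\int_Agw\,dm\le0\qquad\text{for nondecreasing $g:(0,b)\to\R$ with $gw$ integrable on $A$.}
\end{equation}
For $t\in\{a,b\}$ we define
\[
\beta_{t,\e}(r):=\min\Bigl(1,\frac{(t-r)^+}{\e}\Bigr),\qquad F(t):=\iint_{r<t<\rho<R}K(r,\rho)\bigl(w(r)-w(\rho)\bigr)\,dm\,dm .
\]

\medskip\noindent\textbf{Claim:} The integrals $F(a)$ and $F(b)$ converge absolutely, and $F(a)\le F(b)$.

The function $\beta_{b,\e}-\beta_{a,\e}\in\cH$ is nonnegative and tends to $1_A$ a.e. Since $(q-q_0)w\ge0$, equation \eqref{eq:weak} gives
\begin{equation}\label{eq:test}
\cE(w,\beta_{b,\e})-\cE(w,\beta_{a,\e})\ge q_0\int_Iw\,(\beta_{b,\e}-\beta_{a,\e})\,dm\to0\qquad\text{as }\e\to0 .
\end{equation}
The integrands of $\cE(w,\beta_{a,\e})$ and $F(a)$ are nonnegative, because $w\in\cC$ and $a\le r_0$. By Fatou's lemma,
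\begin{equation}\label{eq:Fa}
0\le F(a)\le\liminf_{\e\to0}\cE(w,\beta_{a,\e}).
\end{equation}

To treat $\beta:=\beta_{b,\e}$ we work in $\R^N$. Put $\lambda(x):=\int_{|y|>b}J(x-y)\,dy$ for $|x|<b$ and $\lambda(x):=\int_{|y|<b}J(x-y)\,dy$ for $|x|>b$. By \eqref{eq:R},
\[
\lambda(x)\le|B_{b+1}|\,K(b,|x|)+1_{B_b}(x)\int_{|z|>1}J(z)\,dz .
\]
Hence $\lambda w\in L^1(\Om)$, and $F(b)$ converges absolutely. Next, $\cE(w,\beta)=\lim_{\delta\to0}\int_\Om w\,L^\delta\beta\,dx$, where
\[
L^\delta\beta(x):=\int_{\Om\cap\{|y-x|>\delta\}}\bigl(\beta(x)-\beta(y)\bigr)J(x-y)\,dy .
\]
We assert that $L^\delta\beta\ge-2\lambda$. For $|x|>b$ this is clear. Let $|x|<b$. Since $\beta$ is concave in $B_b$, the second difference $2\beta(x)-\beta(x+z)-\beta(x-z)$ is nonnegative if $x\pm z\in B_b$, and it is at least $-1$ otherwise. Thus the integral over all of $\{|y-x|>\delta\}$ is at least $-\lambda(x)$. Omitting the points $y\notin\Om$ lowers it by at most $\lambda(x)$, which proves the assertion.

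For $\e<(b-r_0)/2$ we also have $L^\delta\beta\le C$ in $B_{r_0}$, with $C$ independent of $\e$ and $\delta$. Altogether,
\[
w\,L^\delta\beta\le Cw^++2\lambda w^-\in L^1(\Om).
\]
As $(\e,\delta)\to(0,0)$, we have $L^\delta\beta(x)\to L_\Om1_{B_b}(x)$ for $|x|\ne b$. Choosing $\delta=\delta(\e)$ small enough and applying Fatou's lemma, we obtain
\[
\limsup_{\e\to0}\cE(w,\beta_{b,\e})\le\int_\Om w\,L_\Om1_{B_b}\,dx=F(b).
\]
Together with \eqref{eq:test} and \eqref{eq:Fa}, this proves the claim.

\medskip
In $F(b)-F(a)$ the contributions of the pairs with $r<a$ and $\rho>b$ cancel, so that
\[
0\le F(b)-F(a)=\int_{I\setminus A}Z\,dm,\qquad Z(\rho):=\int_AK(r,\rho)\bigl(w(r)-w(\rho)\bigr)\,dm(r).
\]
If $\rho<a$ and $r\in A$, then $w(r)<w(\rho)$ by Lemma~\ref{lem:inner}, and $K(r,\rho)\ge K(b,\rho)$. Hence
\[
Z(\rho)\le K(b,\rho)\int_A\bigl(w(r)-w(\rho)\bigr)\,dm(r)=-m(A)K(b,\rho)w(\rho).
\]
This inequality is strict for $\rho$ close to $a$, since $K$ blows up at $(a,a)$. If $\rho>b$, then \eqref{eq:cheb2}, \eqref{eq:R} and $w(\rho)\le0$ give
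\[
Z(\rho)\le-w(\rho)\int_AK(r,\rho)\,dm(r)\le-m(A)K(b,\rho)w(\rho).
\]
Consequently $\int_{I\setminus A}K(b,\cdot)w\,dm<0$. Since $\int_AK(b,\cdot)w\,dm\le0$ by \eqref{eq:cheb2}, we get $T(b)<0$, a contradiction.
\end{proof}

Negativity of $T$ yields pointwise bounds through the following comparison lemma, which requires no regularity of $w$.

\begin{lemma}\label{lem:comp}
Let $r_0<r'<b\le R$, with $b$ finite and $T(b)<0$. For all small $\delta>0$, the set $D:=I\cap(b-\delta,b+\delta)$ has the following properties.
\begin{enumerate}[(i)]
\item $T<0$ on $D$.
\item Let $\eta\in\cH$ be bounded and nonnegative. Suppose that, for some $C>0$, we have $\eta\le Cw^-$ a.e.\ on $(r',R)\setminus D$ and $Q(\eta,\phi)\le C\int_I\phi\,dm$ for all nonnegative $\phi\in\cH$ vanishing outside $D$. Then $w\le-\e\eta$ a.e.\ on $D$ for some $\e>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta_0\in(0,b-r')$ and put $T_\ell(r):=\int_IK_\ell(r,\cdot)w\,dm$. By monotone convergence and \eqref{eq:d}, there is $\ell>b+\delta_0$ such that
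\[
T_\ell(b)<0,\qquad d_\ell\ge q_0\ \text{ on }I\cap(0,b+\delta_0),\qquad K=K_\ell\ \text{ on }[b-\delta_0,b+\delta_0]\times[0,r'].
\]
Since $T_\ell$ is continuous at $b$, there is $c>0$ with $T\le T_\ell\le-c$ on $D$ for small $\delta<\delta_0$. This proves (i).

For (ii), let $0<\e\le1/C$ and $v:=w+\e\eta$. Then $v\le0$ on $(r',R)\setminus D$. So $\phi:=v^+1_{(r',R)}$ vanishes outside $D$, and it belongs to $\cH$ as the product of $v^+$ with a Lipschitz cutoff. By \eqref{eq:weak} and the assumptions on $\eta$,
\[
\cE(v,\phi)\le\int_Iq\phi^2dm+C'\e\int_I\phi\,dm .
\]
On the other hand, $\cE_{K-K_\ell}(v,\phi)\ge0$, because $K-K_\ell$ vanishes on $D\times(0,r']$ and $\phi=v^+$ on $(r',R)$. Therefore
\[
\cE(v,\phi)\ge\cE_{K_\ell}(v,\phi)\ge\int_Id_\ell\phi^2dm+(c-C''\e)\int_I\phi\,dm .
\]
The constants $C'$ and $C''$ do not depend on $\e$, and $d_\ell\ge q$ on $D$. Hence $\phi=0$ for small $\e$.
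\end{proof}

\begin{proposition}\label{prop:shape}
The function $w$ has properties (i) and (ii) of Theorem~\ref{thm:main}. Suppose in addition that $R<\infty$ and $R-|x|\in\cH$. If $\eta\in\cH$ is bounded and nonnegative, with $L_\Om\eta+U\eta\le C$ weakly near $\partial B_R$, then $w\le-c\eta$ near $\partial B_R$ for some $c>0$.
\end{proposition}

\begin{proof}
Property (i) is contained in Lemma~\ref{lem:inner}. If $b\in(r_0,R)$ and $T(b)<0$, we apply Lemma~\ref{lem:comp} with a nonnegative $\eta\in C_c^\infty(D)$ equal to $1$ near $b$. This gives $w\le-\e$ a.e.\ near $b$. So (ii) follows once we know that $\{b\in(r_0,R):T(b)\ge0\}$ is empty.

This set is relatively closed by Lemma~\ref{lem:comp}(i). By Lemma~\ref{lem:key} it is contained in $\{M\le0\}$, so it does not accumulate at $r_0$. If it were nonempty, it would have a smallest element $b$. Then $w<0$ a.e.\ on $(r_0,b)$, contrary to Lemma~\ref{lem:key}.

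Under the additional assumptions, Lemma~\ref{lem:key} and (ii) give $T(R)<0$. We apply Lemma~\ref{lem:comp} with $b=R$. The condition $\eta\le Cw^-$ on $(r',R-\delta]$ holds for large $C$ by (ii).
\end{proof}

We turn to the simplicity of $\s_2$, which does not pass to the limit from the matrix case.

\begin{lemma}\label{lem:angle}
Any two eigenfunctions $w,z\in\cC$ for $\s_2$ satisfy $\int_Iwz\,dm>0$.
\end{lemma}

\begin{proof}
Let $r_0$ and $r_1$ be the nodal radii of $w$ and $z$. We may assume that $r_0\le r_1$. We first show that $M(r_1)\ge0$, where $M$ is formed with $w$.

If not, then $M(r_*)=0$ for some $r_*\in(r_0,r_1)$. Let $\chi:I\to[0,1]$ be Lipschitz with $\chi=0$ on $(0,r_*]$ and $\chi=1$ on $[r_1,R)$. We write $w=u-h$ with $u:=(1-\chi)w$ and $h:=\chi w^-$. The function $u$ vanishes beyond $r_1$, changes sign from plus to minus at $r_0$, and satisfies $\int_Iu\,dm\le0$. By \eqref{eq:R},
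\[
\int_IK(r,\cdot)u\,dm\le K(r,r_0)\int_Iu\,dm\le0\qquad\text{for }r>r_1 .
\]
Hence, for nonnegative $\psi\in\cH$ vanishing on $(0,r_1)$, we have $\cE(u,\psi)\ge0$, and \eqref{eq:weak} gives
\[
\cE(h,\psi)\ge\int_Iqh\psi\,dm .
\]
We take $\psi=\zeta^2/(h+\e)$ with $\zeta:=\min(z^-,t)$ and $\e,t>0$. Picone's inequality
\[
(h_1-h_2)\Bigl(\frac{\zeta_1^2}{h_1}-\frac{\zeta_2^2}{h_2}\Bigr)\le(\zeta_1-\zeta_2)^2,\qquad h_1,h_2>0,
\]
gives $\cE(h,\psi)\le\cE(\zeta)\le\cE(z^-)$. By Proposition~\ref{prop:shape}, $h>0$ a.e.\ on $(r_1,R)$. Letting $\e\to0$ and then $t\to\infty$, we therefore obtain $\int_Iq(z^-)^2dm\le\cE(z^-)$. This contradicts \eqref{eq:minus} for $z$, in which the double integral is positive by Proposition~\ref{prop:shape} and Lemma~\ref{lem:K}(i).

Thus $M\ge0$ on $[0,r_1]$. For $t>0$ the set $\{z>t\}$ is an initial segment of $(0,r_1]$, so the layer cake formula gives $\int_Iwz^+dm\ge0$. Finally, $-\int_Iwz^-dm=\int_Iw^-z^-dm>0$.
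\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (completed)]
By Proposition~\ref{prop:exist} there is a normalized eigenfunction $w_2=w\in\cC$. Proposition~\ref{prop:shape} gives (i) and (ii), and with $\eta=w_1$ it gives (iii).

Suppose that the eigenspace $E$ of $\s_2$, which is finite-dimensional, contains a normalized $z$ orthogonal to $w$. Let $D\subset(0,r_0)$ be an interval as in Lemma~\ref{lem:K}(iii). Consider smooth symmetric kernels $G$ with compact support in $\{(r,\rho)\in D\times D:r\ne\rho\}$. For at least one of them, $\cE_G|_{E\times E}$ is not a multiple of the scalar product. Otherwise we would have
\[
(w(r)-w(\rho))(z(r)-z(\rho))=0\quad\text{and}\quad(w(r)-w(\rho))^2=(z(r)-z(\rho))^2
\]
a.e.\ in $D\times D$, although $w$ is strictly decreasing on $D$. Fix such a $G$, and let $\mu_-<\mu_+$ be the smallest and the largest eigenvalue of $\cE_G$ on $E$.

For small $\e$ of either sign, the kernel $K+\e G$ is nonnegative and satisfies \eqref{eq:d}. By the choice of $D$ it also satisfies \eqref{eq:R}. The form $\cE_G$ is bounded on $L^2$, and $\s_2>\s_1$ is isolated. So by first order perturbation theory \cite[Chapters II and VII]{Kato}, the second eigenvalue of $Q+\e\cE_G$ is
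\[
\s_2(\e)=\s_2+\min(\e\mu_-,\e\mu_+)+o(\e),
\]
and the distance of its normalized eigenfunctions from $E$ tends to zero. In particular $\s_2(\e)<\tau$. By Remark~\ref{rem:abstract}, there is a normalized eigenfunction $w^\e\in\cC$ for $\s_2(\e)$. It satisfies
\[
(\s_2(\e)-\s_2)\int_Iw^\e y\,dm=\e\,\cE_G(w^\e,y)\qquad\text{for all }y\in E .
\]
Letting $\e\searrow0$ and $\e\nearrow0$ along subsequences, we obtain normalized elements of $E\cap\cC$ which are eigenvectors of $\cE_G$ on $E$ for $\mu_-$ and $\mu_+$, respectively. They are orthogonal, contrary to Lemma~\ref{lem:angle}. Hence $\s_2$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frac}]
Let $U=V+\kappa$. By the H\"older and Sobolev inequalities,
\[
\int_B|f|u^2dx\le C\|f\|_{L^p(B)}\bigl(\cE(u)+\|u\|^2\bigr).
\]
With $f=(V+t)^-$ this gives \eqref{eq:U0}. With $f=V$ it shows that $\cH$ is the space of radial functions in $H^s(\R^N)$ vanishing outside $B$. This space contains $(1-|x|)^+$. The eigenfunctions are bounded and continuous by \cite[Lemma 2.1(i)]{FW}. So all of Theorem~\ref{thm:main} applies.

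For the last assertion we use Proposition~\ref{prop:shape} with $\eta(x)=((1-|x|^2)^+)^s$. This is possible because $\Ds\eta$ is constant in $B$, see \cite{Getoor}.
\end{proof}

\section{Necessity of subharmonicity and counterexamples}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Proposition~\ref{prop:exist} shows that (a) implies (b), and (c) is a special case of (b). Assume (c), and suppose that $J$ is not subharmonic. By Lemma~\ref{lem:K}(ii) there are $0<r_1<r_2<r_3$ such that the numbers $K_{ij}:=K(r_i,r_j)$ satisfy $K_{13}>K_{23}$. Let $\s_*$ be the minimum of
\[
P(y):=\sum_{i<j}K_{ij}(y_i-y_j)^2
\]
over the unit vectors $y\in\R^3$ with $y_1+y_2+y_3=0$.

Let $I=A_1\cup A_2\cup A_3$, where $A_i\ni r_i$ are open intervals with $m(A_i)=\e$, and let $U\equiv0$. Testing with functions which are constant on each $A_i$ gives $\s_2\le\e(\s_*+o(1))$ as $\e\to0$. By (c) there is a second eigenfunction $w\in\cC$ with $\|w\|^2=\e$, and it has mean zero. The vector $y^\e$ of its means over the $A_i$ lies in $\cC_3$. By Jensen's inequality,
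\[
\e^2(\s_*+o(1))\ge\cE(w)\ge\e\sum_i\Bigl(\inf_{A_i\times A_i}K\Bigr)\int_{A_i}(w-y_i^\e)^2dm+\e^2\bigl(P(y^\e)-o(1)\bigr).
\]
The infima tend to infinity by Lemma~\ref{lem:K}(i). So the integrals are $o(\e)$, and $|y^\e|\to1$. A limit point $y$ of $y^\e$ is therefore a minimizer of $P$ which lies in $\cC_3$. It satisfies $y_1>0$, $y_1\ge y_2$, $y_3\le0$ and
\begin{equation}\label{eq:three}
\sum_{j\ne i}K_{ij}(y_i-y_j)=\s_*y_i,\qquad i=1,2,3 .
\end{equation}
By minimality,
\[
0\le P(y_2,y_1,y_3)-P(y)=3(K_{13}-K_{23})(y_1-y_2)y_3 ,
\]
so $y_1=y_2$ or $y_3=0$. In the first case, subtracting the first two equations in \eqref{eq:three} gives $(K_{13}-K_{23})(y_1-y_3)=0$. In the second case, the third equation gives $(K_{13}-K_{23})y_1=0$. Both are impossible.
\end{proof}

Two of the counterexamples come from convolution operators. Let $J_0\ge0$ be radial and continuous with compact support. We consider the compact operator $Su:=(J_0*u)|_B$ on the radial functions in $L^2(B)$, and we denote its positive eigenvalues by $\mu_1\ge\mu_2\ge\dots$. By $[u]_s^2$ we denote the quadratic form of $\Ds$.

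\begin{lemma}\label{lem:S}
Suppose that $S$ has at least $k$ positive eigenvalues, and that every eigenfunction for $\mu_k$ changes sign at least $k$ times. Then the same is true for every $k$-th radial eigenfunction of \eqref{eq:Dir} with $R=1$, $V\equiv0$ and $J=J_0+\e c_{N,s}|x|^{-N-2s}$, provided that $\e>0$ is small.
\end{lemma}

\begin{proof}
Up to a multiple of $\|u\|^2$, the form of this problem is $\e[u]_s^2-\langle Su,u\rangle$. It dominates the weakly continuous form $-\langle Su,u\rangle$. By density of $C_c^\infty(B)$ in $L^2(B)$, its $i$-th eigenvalue tends to $-\mu_i$ as $\e\to0$, for $i\le k$. Apply Lemma~\ref{lem:conv} with $\tau=0$, and recall that having at least $k$ sign changes is an open condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(i) Let $J_0$ be smooth, radially nonincreasing and compactly supported, with $J_0=1$ on $[0,\frac32]$ and $J_0'<0$ on $(\frac32,2]$. We check the assumptions of Lemma~\ref{lem:S} for $k=2$.

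Write $\langle Su,u\rangle=(\int_Bu)^2-\langle S'u,u\rangle$, where $S'$ has the kernel $1-J_0(x-y)\ge0$. For $f:=1_{\{1/2<|x|<3/4\}}$ we have $\langle S'f,f\rangle=0<\langle S'f,1\rangle$. So $u:=f-t$ satisfies $\langle S'u,u\rangle<0$ for small $t>0$. Since $S'1_{B_{1/2}}=0$, the operator $S$ is positive definite on the span of $u$ and $1_{B_{1/2}}$. Thus it has at least two positive eigenvalues.

The kernel of $S$ is positive on $\overline B\times\overline B$. Hence $\mu_1$ is simple, and $v:=\lim_n\mu_1^{-n}S^n1$ is an eigenfunction for $\mu_1$ which is continuous and positive on $\overline B$. Convolutions of nonnegative radially nonincreasing functions are radially nonincreasing, so $v$ is radially nonincreasing. Moreover, $\mu_1v=v(1)S1+S(v-v(1))$, and
\[
S1(x)=\int_0^\infty|B_t(x)\cap B|\,(-J_0'(t))\,dt
\]
is strictly decreasing for $\frac12<|x|<1$. So $v$ is strictly decreasing there.

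Let $w$ be an eigenfunction for $\mu_2$. It is continuous and orthogonal to $v$, and $\mu_2w=\int_Bw\,dx$ on $B_{1/2}$. Suppose that $w$ changes sign only once, say $w\ge0$ on $(0,r_0)$ and $w\le0$ on $(r_0,1)$. Then $\int_Bw\,dx=\mu_2w(0)\ge0$, and both terms on the right of
\[
0=\int_Bw\,(v-v(r_0))\,dx+v(r_0)\int_Bw\,dx
\]
are nonnegative. The vanishing of the second term gives $w=0$ on $B_{1/2}$, and that of the first gives $w=0$ on $B\setminus B_{1/2}$. This is a contradiction.

\medskip
(ii) Let $K$ belong to the fractional kernel. Put $A':=(0.1,0.2)\cup(0.8,0.9)$ and
\[
c:=\inf_{(0,1)\times(0,1)}K>0,\qquad C:=\sup_{(0.4,0.6)\times A'}K .
\]
Let $A\subset(0.4,0.6)$ be an open interval so short that $K>4C^2/c$ on $A\times A$. Let $\Om$ be the union of the three annuli with radii in $I:=A\cup A'$. Define
\[
(v,\theta):=(\sqrt{c/2},\,1)\ \text{ on }A',\qquad(v,\theta):=(2C/\sqrt c,\,-1)\ \text{ on }A .
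\]
Then $G(r,\rho):=\theta(r)\theta(\rho)\bigl(K(r,\rho)-v(r)v(\rho)\bigr)$ is positive on $I\times I$. For $t\in\R$ let $V_t:=t^+1_A+t^-1_{A'}$. On the radial functions in $H^s(\R^N)$ vanishing outside $\Om$, we consider the forms
\[
Q_t(u):=[u]_s^2+\int_IV_tu^2dm,\qquad P_t(u):=Q_t(u)+\Bigl(\int_Ivu\,dm\Bigr)^2 .
\]
The form $u\mapsto P_t(\theta u)$ equals $\cE_G$ plus a potential term. By the Perron--Frobenius theorem, the lowest eigenvalue $\lambda_t$ of $P_t$ is simple. Its normalized eigenfunction $z_t$ can be chosen with $\theta z_t>0$, and it depends continuously on $t$.

Test functions supported in $A$ or in $A'$ show that $\lambda_t$ is bounded. By the compact Sobolev embedding, as $t\to+\infty$ a subsequence of $z_t$ tends in $L^2$ to a nonnegative nonzero function supported in $\overline{A'}$. As $t\to-\infty$, a subsequence tends to a nonpositive nonzero function supported in $\overline A$. So we can fix $t$ with $\int_Ivz_t\,dm=0$.

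Then $z_t$ is an eigenfunction of $Q_t$ with eigenvalue $\lambda_t$. It changes sign twice, so it is not the first one. On the orthogonal complement of $v$ we have $Q_t(u)\ge\lambda_t\|u\|^2$, with equality only for multiples of $z_t$. Hence $Q_t$ has at most two eigenvalues in $(-\infty,\lambda_t]$, counted with multiplicity. Therefore $\lambda_t$ is its second eigenvalue, and it is simple.

Finally, consider $\Ds+V_t+n1_{B\setminus\Om}$ in $B$. Its min-max values do not exceed those of $Q_t$, and \eqref{eq:lsc} holds for every $\tau$ by the compact Sobolev embedding. By Lemma~\ref{lem:conv}, its normalized second radial eigenfunctions converge to $\pm z_t$ along subsequences as $n\to\infty$. So they change sign at least twice for large $n$.

\medskip
(iii) Let $N=1$ and $J_0(x):=(1-|x|)^+$. The kernel $J$ in Lemma~\ref{lem:S} is then convex on $(0,\infty)$, and we check the assumptions of that lemma for $k=3$. For even $w$, the function $u=Sw$ satisfies
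\begin{equation}\label{eq:tri}
u''(x)=w(1-x)-2w(x)\ \text{ on }(0,1),\qquad u'(0)=0,\qquad u(0)+2u(1)=2\int_0^1w\,dx ,
\end{equation}
and these conditions determine $u$. Let $\mu=(2t)^{-2}$ with $t>0$. We split $w$ into its even and odd parts with respect to $x=\frac12$. The differential equation with $u=\mu w$ is then equivalent to
\[
w(x)=a\cos\bigl(t(2x-1)\bigr)+b\sin\bigl(\sqrt3\,t(2x-1)\bigr),
\]
and the other two conditions in \eqref{eq:tri} read
\begin{equation}\label{eq:ab}
a\sin t+\sqrt3\,b\cos(\sqrt3\,t)=0,\qquad a\,(3\cos t-8t\sin t)+b\sin(\sqrt3\,t)=0 .
\end{equation}
If $\sin t\cos(\sqrt3\,t)=0$, this system has only the trivial solution, as $\sqrt3$ is irrational. Otherwise it has a nontrivial solution, unique up to a factor, if and only if
\[
3\cot t-\tfrac1{\sqrt3}\tan(\sqrt3\,t)-8t=0 .
\]
The left side decreases from $+\infty$ to $-\infty$ between consecutive poles. The first poles are $0$, $\frac\pi{2\sqrt3}$, $\frac{\sqrt3\pi}2$ and $\pi$. So $\mu_3$ is simple and corresponds to some $t\in(\frac{\sqrt3\pi}2,\pi)$.

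For this $t$ we have $\cos t<0<\sin t$, and the second equation in \eqref{eq:ab} gives $|b|\ge3|a|$. Since $\sqrt3\,t>\frac{3\pi}2$, the four points where $\sqrt3\,t(2x-1)\in\{\pm\frac\pi2,\pm\frac{3\pi}2\}$ lie in $(0,1)$. The signs of $w$ alternate at these points, so $w$ changes sign at least three times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} L. Accornero and A. Enciso, \emph{Absence of uniform nodal domain bounds for eigenfunctions of the restricted fractional Laplacian}, arXiv:2612.37920.

\bibitem{AC} B. Andrews and S. Chen, \emph{Counterexample to the second eigenfunction having one zero for a non-local Schr\"odinger operator}, arXiv:2507.19016.

\bibitem{ABH} J. E. Atkins, E. G. Boman and B. Hendrickson, \emph{A spectral algorithm for seriation and the consecutive ones problem}, SIAM J. Comput. 28 (1998), 297--310.

\bibitem{CW} H. Chen and T. Weth, \emph{The Dirichlet problem for the logarithmic Laplacian}, Comm. Partial Differential Equations 44 (2019), 1100--1139.

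\bibitem{FW} M. M. Fall and T. Weth, \emph{Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation}, arXiv:2405.02120.

\bibitem{FW2} M. M. Fall and T. Weth, \emph{New integral identities for radial fractional Dirichlet eigenvalue problems and applications}, arXiv:2612.44837.

\bibitem{FL} R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016), 1671--1726.

\bibitem{Getoor} R. K. Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. 101 (1961), 75--90.

\bibitem{Gou} T. Gou, \emph{Non-degeneracy and uniqueness of ground states to nonlinear elliptic equations with mixed local and nonlocal operators}, arXiv:2509.25677.

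\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{KM} M. Kwa\'snicki and J. Mucha, \emph{Extension technique for complete Bernstein functions of the Laplace operator}, J. Evol. Equ. 18 (2018), 1341--1379.

\bibitem{KW} M. Kwa\'snicki and J. Wszo{\l}a, \emph{Dirichlet--Neumann bracketing for nonlocal operators}, arXiv:2609.24892.

\bibitem{Lv} Z. Lv, \emph{Uniqueness of positive radial ground states for the massive pseudo-relativistic nonlinear Schr\"odinger equation}, arXiv:2609.35030.

\bibitem{NS} A. Natik and A. Smith, \emph{Consistency of spectral seriation}, arXiv:2112.04408.

\bibitem{SZZ} X. Su, C. Zhang and J. Zhang, \emph{Uniqueness of positive solutions of mixed Laplacian and fractional Laplacian in $\R$}, arXiv:2611.12035.

\end{thebibliography}

\end{document}
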